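\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.5cm, right=2.5cm, top=3.5cm, bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title[The $q$-Baker--Forrester identity]
{A short proof of the multi-component $q$-Baker--Forrester identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $q$-Morris identity is the constant term form of the $q$-Selberg integral.
Its extension to $p+1$ components was conjectured by Baker and Forrester in 1998
and established by Zhou in 2025. We give a short proof of Zhou's theorem, using only
Lagrange interpolation and a classical symmetrization formula. The proof treats all
values of the parameters at once and gives the constant term as a single product.
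\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

We begin with the identities that led to the conjecture of Baker and Forrester.
Throughout, $q$ is an indeterminate, $(z)_k=(1-z)(1-zq)\cdots(1-zq^{k-1})$, and
$\qbinom{m}{k}=(q^{m-k+1})_k/(q)_k$. We write $\CT f$ for the constant term of a Laurent
polynomial $f$ in the variables $x_i$.

In 1962, Dyson \cite{Dyson} predicted that $\CT\prod_{i\neq j}(1-x_i/x_j)^{a_i}$ is a
multinomial coefficient. The best known proof of this is Good's \cite{Good}, by Lagrange
interpolation. Andrews \cite{Andrews} proposed a $q$-analogue in 1975, which Zeilberger
and Bressoud \cite{ZB} confirmed in 1985. Shorter proofs were later found by Gessel and Xin
\cite{GX}, with iterated Laurent series, and by K\'arolyi and Nagy \cite{KN}, with
interpolation in several variables.

In 1982, Morris \cite{Morris} conjectured the following extension of the equal parameter
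case. It was proved by Habsieger \cite{Habsieger} and by Kadell \cite{Kadell}.

\begin{thm}[The $q$-Morris identity]
If $a,b,c$ are nonnegative integers, then
\begin{equation}\label{e-Morris}
\CT\prod_{i=1}^n(x_0/x_i)_a(qx_i/x_0)_b\prod_{1\leq i<j\leq n}(x_i/x_j)_c(qx_j/x_i)_c
=\prod_{i=0}^{n-1}\frac{(q^{a+ic+1})_b}{(q^{ic+1})_b}\qbinom{ic+c}{c}.
\end{equation}
\end{thm}

Motivated by the multi-component Calogero--Sutherland model, Baker and Forrester \cite{BF}
divided the variables into groups. Let $n_0,\dots,n_p$ be nonnegative integers with sum $n$,
and cut $\{1,\dots,n\}$ into consecutive intervals $N_0,\dots,N_p$ with $|N_l|=n_l$.
Put $\varepsilon_{ij}=1$ if $i$ and $j$ lie in the same $N_l$ with $l\geq 1$, and
$\varepsilon_{ij}=0$ otherwise. For nonnegative integers $a,b,c$, let
\begin{equation}\label{e-L}
L=\prod_{i=1}^n(x_0/x_i)_a(qx_i/x_0)_b
\prod_{1\leq i<j\leq n}(x_i/x_j)_{c+\varepsilon_{ij}}(qx_j/x_i)_{c+\varepsilon_{ij}},
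\qquad D_n\big((n_0,\dots,n_p);a,b,c\big)=\CT L.
\end{equation}
They conjectured a recursion for this constant term \cite[Conjecture 2.2]{BF}.
Baratta \cite{Baratta} treated $a=b=0$ by means of Macdonald polynomials with prescribed
symmetry. The case $p=1$ was settled by K\'arolyi, Nagy, Petrov and Volkov \cite{KNPV}, and
symmetric function extensions of that case were obtained by Xin and Zhou \cite{XZ} and by
Huang, Jiang and Zhou \cite{HJZ}. The full conjecture is a theorem of Zhou
\cite[Theorem 1.8]{Zhou}.

\begin{thm}[Baker and Forrester's ex-conjecture]\label{thm-main}
Let $k\in\{1,\dots,p\}$ be any index with $n_k=\max\{n_1,\dots,n_p\}\geq1$. Then
\begin{multline}\label{e-rec}
D_n\big((n_0,\dots,n_p);a,b,c\big)
=\frac{(1-q^{n_k(c+1)})(q^{a+(n-1)c+n_k})_b}{(1-q^{c+1})(q^{(n-1)c+n_k})_b}
\qbinom{nc+n_k-1}{c}\\
\times D_{n-1}\big((n_0,\dots,n_{k-1},n_k-1,n_{k+1},\dots,n_p);a,b,c\big).
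\end{multline}
\end{thm}

The proof in \cite{Zhou} is the only earlier one we know. It finds the roots of $D_n$ as a
polynomial in $q^a$. For this it needs a splitting formula, a family of vanishing
coefficients, and an extension of the Gessel--Xin method to rational functions of positive
degree. It also needs a separate recursion for $a=0$, and a rationality argument to remove
the assumption $c\geq b$.

Our proof uses none of these, and it does not assume \eqref{e-Morris}. We establish the
theorem in the following equivalent form.

\begin{thm}\label{thm-prod}
Let $r_1\leq\cdots\leq r_n$ be the increasing rearrangement of
\[
\underbrace{0,\dots,0}_{n_0},\quad 0,1,\dots,n_1-1,\quad\dots,\quad 0,1,\dots,n_p-1,
\]
and put $\mu_s=(s-1)c+r_s$. Then
\begin{equation}\label{e-prod}
D_n\big((n_0,\dots,n_p);a,b,c\big)=\prod_{s=1}^n
\frac{1-q^{(r_s+1)(c+1)}}{1-q^{c+1}}\cdot
\frac{(q^{a+\mu_s+1})_b}{(q^{\mu_s+1})_b}\qbinom{\mu_s+c}{c}.
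\end{equation}
\end{thm}

The earlier work closest in method is \cite{KN,KNPV}. From there we take the plan of applying
the interpolation formula of Laso\'n \cite{Lason} and Karasev and Petrov \cite{KP} at powers
of $q$, sorting the exponents, and leaving gaps among the nodes so that only one term
survives. The symmetrization step is standard; compare \cite{Kadell,Baratta}. The integers
$\mu_s+1,\dots,\mu_s+b$ are those of \cite[Lemma 2.3]{Zhou}, and the lower bound in our
Lemma~\ref{lem-adm} corresponds to the estimates in \cite[Section 5.1]{Zhou}. The
lexicographic order on pairs (degree, component) is familiar from the spin
Calogero--Sutherland model \cite{Uglov}.

Two things are added here. The first is a choice of nodes, \eqref{e-C}, which works for any
number of components in any order. The second is that $x_0$ is not interpolated but kept as a
variable. The roots in $x_0$ then appear term by term with their multiplicities, so no
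condition on $c$ arises.

Section~\ref{s-outline} sets up the interpolation and deduces both theorems from two lemmas.
These lemmas are proved in Sections~\ref{s-adm} and~\ref{s-value}.

\section{The structure of the proof of Theorem~\ref{thm-main}}\label{s-outline}

Both sides of \eqref{e-prod} equal $1$ for $n=0$, so we assume $n\geq1$. We write $\chi(S)=1$
if the statement $S$ holds and $\chi(S)=0$ if it does not.

\subsection{The main steps}
\begin{enumerate}
\item \textbf{Symmetrization:} Replace $L$ by a Laurent polynomial $L^*$ with fewer factors.
\item \textbf{Polynomiality:} Interpolate in $x_1,\dots,x_n$. This gives a finite sum
$\Psi(x_0)$, which is a polynomial in $1/x_0$ of degree at most $nb$ with constant term $\CT L^*$.
\item \textbf{Roots:} Show that every term of $\Psi(x_0)$ is divisible by
$\prod_s(q^{\mu_s+1}/x_0)_b$.
\item \textbf{One value:} Show that only one term of $\Psi(1)$ is nonzero, and compute it.
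\end{enumerate}

\subsection{The symmetrization}
Let $L^*$ be obtained from $L$ by replacing each $(qx_j/x_i)_{c+\varepsilon_{ij}}$ in
\eqref{e-L} with $(qx_j/x_i)_c$. We use the classical formula
\cite[Chapter III, (1.4)]{Macdonald}
\begin{equation}\label{e-HL}
\sum_{w\in\mathfrak S_m}\prod_{1\leq i<j\leq m}\frac{x_{w(i)}-ux_{w(j)}}{x_{w(i)}-x_{w(j)}}
=\prod_{i=1}^m\frac{1-u^i}{1-u}.
\end{equation}

\begin{lem}\label{lem-sym}
We have
\[
\CT L=\prod_{s=1}^n\frac{1-q^{(r_s+1)(c+1)}}{1-q^{c+1}}\cdot\CT L^*.
\]
\end{lem}

\begin{proof}
Let $M(u)=L^*\prod(1-ux_j/x_i)$, the product being over $i<j$ with $\varepsilon_{ij}=1$.
Then $M(0)=L^*$ and $M(q^{c+1})=L$. In $M(1)$, each such pair contributes the symmetric factor
$(x_i/x_j)_{c+1}(x_j/x_i)_{c+1}$. As the $N_l$ are intervals, $M(1)$ is therefore invariant
under $G=\mathfrak S_{N_1}\times\cdots\times\mathfrak S_{N_p}$. Now sum the images of
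$M(u)=M(1)\prod(x_i-ux_j)/(x_i-x_j)$ under $G$. Permuting variables preserves constant terms,
so \eqref{e-HL} gives
\[
|G|\CT M(u)=\prod_{s=1}^n\frac{1-u^{r_s+1}}{1-u}\cdot\CT M(1).
\]
Compare the cases $u=q^{c+1}$ and $u=0$.
\end{proof}

\subsection{The nodes}
By a \emph{block} we mean a one-element subset of $N_0$ or a nonempty $N_l$ with $l\geq1$.
Number the blocks $1,\dots,g$ from left to right, and let $m_1,\dots,m_g$ be their sizes.
Consider the diagram
\[
Y=\{(r,l):1\leq l\leq g,\ 0\leq r<m_l\},
\]
whose column $l$ has $m_l$ cells. We order pairs of integers lexicographically:
$(r,l)\prec(r',l')$ if $r<r'$, or if $r=r'$ and $l<l'$. List the cells of $Y$ as
\[
(0,1)=y_1\prec y_2\prec\cdots\prec y_n,\qquad y_s=(r_s,l_s).
\]
These $r_s$ are the same as in Theorem~\ref{thm-prod}.

From now on we rename the variables, so that $x_s$ denotes the $(r_s+1)$th variable of block
$l_s$. This does not affect $\CT L^*$, and
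\[
L^*=\Delta(x)\prod_{s=1}^n(x_0/x_s)_a(qx_s/x_0)_b,
\]
where
\begin{equation}\label{e-Delta}
\Delta(x)=\prod_{1\leq s<t\leq n}
\big(q^{\chi(l_s>l_t)}x_s/x_t\big)_{c+\chi(l_s=l_t)}\big(q^{\chi(l_s\leq l_t)}x_t/x_s\big)_c.
\end{equation}
Exactly $r_s$ cells of column $l_s$ precede $y_s$. Hence every exponent of $x_s$ in $L^*$ is at
least $-d_s$, where
\[
d_s=a+(n-1)c+r_s.
\]

For $r\geq0$ and $1\leq l\leq g$, define
\[
h(r,l)=r+c\big(\#\{y\in Y:y\preceq(r,l)\}-1\big).
\]
This is nonnegative and strictly increasing in $r$, and $h(y_s)=\mu_s$. Moreover
$h(r,l)=r+(n-1)c$ whenever $(r,l)\succeq y_n$. The nodes for $x_s$ will be the powers $q^e$
with $e$ in
\begin{equation}\label{e-C}
C_s=\{0,1,2,\dots\}\setminus\{a+h(r,l_s):r>r_s\}.
\end{equation}
For large $R$, we have removed all integers above $a+(n-1)c+R$ and exactly $R-r_s$ others.
Thus $|C_s|=d_s+1$. Note also that $a+\mu_s=a+h(r_s,l_s)$ belongs to $C_s$.

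For example, if $(n_0,n_1,n_2)=(1,3,2)$, then $h$ has the following values. The cells of $Y$
are boxed.
\[
\begin{array}{c|ccc}
r=3&5c+3&5c+3&5c+3\\[2pt]
r=2&4c+2&\boxed{5c+2}&5c+2\\[4pt]
r=1&2c+1&\boxed{3c+1}&\boxed{4c+1}\\[4pt]
r=0&\boxed{0}&\boxed{c}&\boxed{2c}\\[4pt]\hline
&l=1&l=2&l=3
\end{array}
\]
When $a=0$, the set $C_s$ omits precisely the entries above the cell $y_s$ in its column.

\subsection{The polynomiality}
For $e\in C_s$, let $\phi_s(e)=\prod_{f\in C_s\setminus\{e\}}(1-q^{f-e})$. Put
$C=C_1\times\cdots\times C_n$ and $q^\alpha=(q^{\alpha_1},\dots,q^{\alpha_n})$, and define
\begin{equation}\label{e-Psi}
\Psi(x_0)=\sum_{\alpha\in C}\Delta(q^\alpha)
\prod_{s=1}^n\frac{(q^{-\alpha_s}x_0)_a(q^{\alpha_s+1}/x_0)_b}{\phi_s(\alpha_s)}.
\end{equation}

\begin{lem}\label{lem-poly}
The sum $\Psi(x_0)$ is a polynomial in $1/x_0$ of degree at most $nb$, and its constant term
is $\CT L^*$.
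\end{lem}

\begin{proof}
Apply Lagrange's formula to $z^{d_s+v}$ at the $d_s+1$ nodes $q^e$, $e\in C_s$, and take the
coefficient of $z^{d_s}$. This gives
\begin{equation}\label{e-Lagrange}
\sum_{e\in C_s}\frac{q^{ve}}{\phi_s(e)}=\chi(v=0)\qquad\text{for $-d_s\leq v\leq0$}.
\end{equation}
A monomial $x_0^{v_0}\cdots x_n^{v_n}$ of $L^*$ satisfies $v_0+\cdots+v_n=0$, $v_0\geq-nb$, and
$v_s\geq-d_s$ for $s\geq1$. Its contribution to $\Psi$ is its coefficient times
\[
x_0^{v_0}\prod_{s=1}^n\sum_{e\in C_s}\frac{q^{v_se}}{\phi_s(e)}.
\]
By \eqref{e-Lagrange}, this vanishes unless $v_1,\dots,v_n\geq0$. In that case $v_0\leq0$, with
equality only for the constant monomial, for which the displayed product is $1$.
\end{proof}

\subsection{The roots and one value}
Call $\alpha\in C$ \emph{admissible} if $\Delta(q^\alpha)\neq0$. Steps (3) and (4) rest on the
next two lemmas.

\begin{lem}\label{lem-adm}
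Let $\alpha$ be admissible, and let $\beta_1\leq\cdots\leq\beta_n$ be its entries in increasing
order. Then
\[
\mu_s\leq\beta_s\leq a+\mu_s\qquad\text{for $s=1,\dots,n$}.
\]
If moreover $\beta_1\geq a$, then $\alpha=(a+\mu_1,\dots,a+\mu_n)$.
\end{lem}

\begin{lem}\label{lem-value}
We have
\begin{equation}\label{e-value}
\Delta(q^{a+\mu_1},\dots,q^{a+\mu_n})\prod_{s=1}^n\frac{(q^{-a-\mu_s})_a}{\phi_s(a+\mu_s)}
=\prod_{s=1}^n\qbinom{\mu_s+c}{c}.
\end{equation}
\end{lem}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm-prod}]
Only admissible $\alpha$ contribute to \eqref{e-Psi}. Up to a unit of
$\mathbb Q(q)[x_0,x_0^{-1}]$, the term of such an $\alpha$ is
\[
\prod_{s=1}^n\ \prod_{e=\beta_s-a+1}^{\beta_s+b}(1-q^e/x_0).
\]
By Lemma~\ref{lem-adm}, the range of $e$ in the $s$th factor includes $\mu_s+1,\dots,\mu_s+b$.
So every term, and hence $\Psi$, is divisible in this ring by $\prod_s(q^{\mu_s+1}/x_0)_b$.
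The latter is a polynomial in $1/x_0$ of degree exactly $nb$ with constant term $1$.
Lemma~\ref{lem-poly} therefore forces
\begin{equation}\label{e-factor}
\Psi(x_0)=\prod_{s=1}^n(q^{\mu_s+1}/x_0)_b\cdot\CT L^*.
\end{equation}

Now put $x_0=1$ in \eqref{e-Psi}. The factor $(q^{-\alpha_s})_a$ vanishes for
$0\leq\alpha_s<a$, so by Lemma~\ref{lem-adm} only $\alpha=(a+\mu_1,\dots,a+\mu_n)$ can
contribute. Lemma~\ref{lem-value} then gives
\[
\Psi(1)=\prod_{s=1}^n(q^{a+\mu_s+1})_b\qbinom{\mu_s+c}{c}.
\]
Combining this with \eqref{e-factor} and Lemma~\ref{lem-sym}, we obtain \eqref{e-prod}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Since $n_k$ is maximal, $r_n=n_k-1$ and $\mu_n=(n-1)c+n_k-1$. Lowering $n_k$ by one turns the
list $r_1,\dots,r_n$ into $r_1,\dots,r_{n-1}$. It thus removes the factor $s=n$ from
\eqref{e-prod}, and this is the factor in \eqref{e-rec}.
\end{proof}

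\section{The admissible points}\label{s-adm}

Here we prove Lemma~\ref{lem-adm}, by turning an admissible point into an increasing sequence
of pairs and trapping that sequence between two translates of $Y$.

\begin{proof}[Proof of Lemma~\ref{lem-adm}]
For $i<j$, the factor of \eqref{e-Delta} involving $x_i$ and $x_j$ vanishes at $q^\alpha$
exactly when
\[
-c+\chi(l_i>l_j)\leq\alpha_j-\alpha_i\leq c-\chi(l_i<l_j).
\]
This condition is unchanged when $i$ and $j$ are exchanged, so it fails for all $i\neq j$.
If $(\alpha_i,l_i)\preceq(\alpha_j,l_j)$, then the left inequality holds. Hence the right one
fails, which means that $(\alpha_i+c,l_i)\prec(\alpha_j,l_j)$.

Choose $w\in\mathfrak S_n$ such that the pairs $(\alpha_{w(s)},l_{w(s)})$ weakly increase
with $s$. Then $\beta_s=\alpha_{w(s)}$, and by the above the pairs
\[
z_s=\big(\beta_s-(s-1)c,\ l_{w(s)}\big)
\]
satisfy $z_1\prec\cdots\prec z_n$. We claim that
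\begin{equation}\label{e-sandwich}
(\beta_1+r_s,l_s)\preceq z_s\preceq(a+r_s,l_s)\qquad\text{for $s=1,\dots,n$}.
\end{equation}

\emph{The lower bound.} The $z_s$ are distinct, their first coordinates are at least
$\beta_1$, and $m_l$ of them lie in column $l$. Sliding them down their columns gives a
bijection onto $Y+(\beta_1,0)$ which sends each $z_s$ to a pair $\preceq z_s$. The images of
$z_1,\dots,z_s$ are $s$ distinct elements of $Y+(\beta_1,0)$, all $\preceq z_s$. So the $s$th
smallest element $(\beta_1+r_s,l_s)$ of this set is $\preceq z_s$.

\emph{The upper bound.} Suppose that it fails, take the largest $s$ for which it does, and
write $z_s=(a+r,l)$. Then $y_s\prec(r,l)$, and in particular $r\geq0$. If $s<n$, then also
$(r,l)\prec y_{s+1}$, because $z_s\prec z_{s+1}\preceq(a+r_{s+1},l_{s+1})$. Therefore $(r,l)$
is not a cell of $Y$, and exactly $s$ cells precede it. Since $l=l_{w(s)}$, the first fact gives
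$r\geq m_l>r_{w(s)}$. The second gives
\[
\alpha_{w(s)}=a+r+(s-1)c=a+h(r,l_{w(s)}).
\]
But this is one of the integers removed from $C_{w(s)}$ in \eqref{e-C}, a contradiction.

This proves \eqref{e-sandwich}. Its first coordinates give
$\beta_1+\mu_s\leq\beta_s\leq a+\mu_s$, and the first assertion follows since $\beta_1\geq0$.

If $\beta_1\geq a$, then \eqref{e-sandwich} forces $z_s=(a+r_s,l_s)$ for all $s$. That is,
$l_{w(s)}=l_s$ and $\alpha_{w(s)}=a+\mu_s=a+h(r_s,l_{w(s)})$. As $\alpha_{w(s)}\in C_{w(s)}$, we
get $r_s\leq r_{w(s)}$. The two sides have the same sum over $s$, so $r_s=r_{w(s)}$. Thus
$y_{w(s)}=y_s$ for all $s$, and $w$ is the identity.
\end{proof}

\section{The surviving term}\label{s-value}

It remains to prove Lemma~\ref{lem-value}. We remove the last cell of $Y$ and find that the
resulting quotient telescopes.

\begin{proof}[Proof of Lemma~\ref{lem-value}]
For fixed $a$ and $c$, the left side of \eqref{e-value} depends only on $Y$; call it $T(Y)$.
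By \eqref{e-C} we have $C_n=\{0,1,\dots,a+\mu_n\}$, so
\begin{equation}\label{e-last}
\phi_n(a+\mu_n)=(q^{-a-\mu_n})_a\,(q^{-\mu_n})_{\mu_n}.
\end{equation}
This settles $n=1$, where $\mu_1=0$. Let $n\geq2$. Then $Y'=Y\setminus\{y_n\}$ is a diagram of
the same kind, with the same $y_s$ and $\mu_s$ for $s<n$. We mark its other data with a prime.
By induction it is enough to show that $T(Y)=\qbinom{\mu_n+c}{c}T(Y')$.

For $1\leq s\leq n$, put
\[
\gamma_s=\sum_{t=s}^{n-1}\big(c+\chi(l_t=l_n)\big).
\]
The cells among $y_s,\dots,y_{n-1}$ that lie in column $l_n$ are the $(r,l_n)$ with
$r_s+\chi(l_s>l_n)\leq r<r_n$. Hence, for $s<n$,
\begin{equation}\label{e-gamma}
\gamma_s=\mu_n-\mu_s-\chi(l_s>l_n),\qquad
\gamma_{s+1}+1=\mu_n-\mu_s-c+\chi(l_s<l_n),
\end{equation}
where the second formula follows from the first and $\gamma_s-\gamma_{s+1}=c+\chi(l_s=l_n)$.
Also $\gamma_1=\mu_n$ and $\gamma_n=0$. By \eqref{e-gamma}, the factor of \eqref{e-Delta}
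involving $x_s$ and $x_n$ takes the value
\begin{equation}\label{e-pair}
(q^{-\gamma_s})_{\gamma_s-\gamma_{s+1}}\,(q^{\gamma_s+1})_c.
\end{equation}

Next we compare $C_s$ with $C'_s$ for $s<n$. The least $r$ with $(r,l_s)\succeq y_n$ is
$\rho=r_n+\chi(l_s<l_n)$, and $\rho>r_s$. For $r<\rho$ we have $h(r,l_s)=h'(r,l_s)$. For
$r\geq\rho$ we have $h'(r,l_s)=r+(n-2)c$ and $h(r,l_s)=r+(n-1)c$. So $C_s$ is the disjoint union
of $C'_s$ and the $c$ consecutive integers starting at
\[
a+\rho+(n-2)c=a+\mu_s+\gamma_{s+1}+1,
\]
again by \eqref{e-gamma}. Consequently
\begin{equation}\label{e-new}
\phi_s(a+\mu_s)=\phi'_s(a+\mu_s)\,(q^{\gamma_{s+1}+1})_c.
\end{equation}

From \eqref{e-last}, \eqref{e-pair} and \eqref{e-new} we obtain
\[
T(Y)=T(Y')\cdot
\frac{\prod_{s=1}^{n-1}(q^{-\gamma_s})_{\gamma_s-\gamma_{s+1}}}{(q^{-\mu_n})_{\mu_n}}
\cdot\prod_{s=1}^{n-1}\frac{(q^{\gamma_s+1})_c}{(q^{\gamma_{s+1}+1})_c}.
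\]
Since $\gamma_1=\mu_n$ and $\gamma_n=0$, the middle fraction is $1$, and the last product
telescopes to $(q^{\mu_n+1})_c/(q)_c=\qbinom{\mu_n+c}{c}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andrews} G. E. Andrews, \emph{Problems and prospects for basic hypergeometric
functions}, in: Theory and Application of Special Functions, Academic Press, New York, 1975,
191--224.

\bibitem{BF} T. H. Baker and P. J. Forrester, \emph{Generalizations of the $q$-Morris constant
term identity}, J. Combin. Theory Ser. A \textbf{81} (1998), 69--87.

\bibitem{Baratta} W. Baratta, \emph{Some properties of Macdonald polynomials with prescribed
symmetry}, arXiv:1001.3134.

\bibitem{Dyson} F. J. Dyson, \emph{Statistical theory of the energy levels of complex
systems.~I}, J. Math. Phys. \textbf{3} (1962), 140--156.

\bibitem{GX} I. M. Gessel and G. Xin, \emph{A short proof of the Zeilberger--Bressoud $q$-Dyson
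theorem}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2179--2187.

\bibitem{Good} I. J. Good, \emph{Short proof of a conjecture by Dyson}, J. Math. Phys.
\textbf{11} (1970), 1884.

\bibitem{Habsieger} L. Habsieger, \emph{Une $q$-int\'egrale de Selberg et Askey}, SIAM J. Math.
Anal. \textbf{19} (1988), 1475--1489.

\bibitem{HJZ} R. Z. Huang, W. Jiang and Y. Zhou, \emph{An AFLT-type generalization of the
$q$-Baker--Forrester ex-conjecture}, arXiv:2609.05836.

\bibitem{Kadell} K. W. J. Kadell, \emph{A proof of Askey's conjectured $q$-analogue of Selberg's
integral and a conjecture of Morris}, SIAM J. Math. Anal. \textbf{19} (1988), 969--986.

\bibitem{KP} R. N. Karasev and F. V. Petrov, \emph{Partitions of nonzero elements of a finite
field into pairs}, Israel J. Math. \textbf{192} (2012), 143--156.

\bibitem{KN} G. K\'arolyi and Z. L. Nagy, \emph{A simple proof of the Zeilberger--Bressoud
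$q$-Dyson theorem}, Proc. Amer. Math. Soc. \textbf{142} (2014), 3007--3011.

\bibitem{KNPV} G. K\'arolyi, Z. L. Nagy, F. V. Petrov and V. Volkov, \emph{A new approach to
constant term identities and Selberg-type integrals}, Adv. Math. \textbf{277} (2015), 252--282.

\bibitem{Lason} M. Laso\'n, \emph{A generalization of Combinatorial Nullstellensatz}, Electron.
J. Combin. \textbf{17} (2010), Note 32.

\bibitem{Macdonald} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{Morris} W. G. Morris, \emph{Constant Term Identities for Finite and Affine Root Systems:
Conjectures and Theorems}, Ph.D. thesis, University of Wisconsin--Madison, 1982.

\bibitem{Uglov} D. Uglov, \emph{Yangian Gelfand--Zetlin bases, $\mathfrak{gl}_N$-Jack polynomials
and computation of dynamical correlation functions in the spin Calogero--Sutherland model},
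Comm. Math. Phys. \textbf{191} (1998), 663--696.

\bibitem{XZ} G. Xin and Y. Zhou, \emph{Symmetric function generalizations of the
$q$-Baker--Forrester ex-conjecture and Selberg-type integrals}, arXiv:2210.13469.

\bibitem{ZB} D. Zeilberger and D. M. Bressoud, \emph{A proof of Andrews' $q$-Dyson conjecture},
Discrete Math. \textbf{54} (1985), 201--224.

\bibitem{Zhou} Y. Zhou, \emph{A proof of the multi-component $q$-Baker--Forrester conjecture},
arXiv:2503.18268.

\end{thebibliography}

\end{document}
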